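\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\turn{\operatorname{turn}}
\newcommand\GL{\mathrm{GL}}

\begin{document}

\title{Spin structures on triangulated $3$-manifolds\\
via plane drawings of tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Benedetti and Petronio encoded the spin structures of a compact oriented
$3$-manifold on an arbitrary triangulation, and found moves relating any two
encodings of the same structure. We give a short proof of their presentation,
including the version that uses local moves only. Drawing each tetrahedron as
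a convex quadrilateral turns their obstruction formula into a sum of two
winding numbers. A character of the binary dihedral group turns their
non-associative calculus of weights into addition of chains.
\end{abstract}

\noindent
To define an invariant of spin $3$-manifolds by a state sum, one needs to write
a spin structure as finite data on a triangulation, and to know which changes
of the data leave the structure unaltered. For closed manifolds and branched
triangulations this was done in~\cite{LNM}. Since a given triangulation may
have no branching, Benedetti and Petronio~\cite{BP} later used \emph{weak
branchings}, which always exist. They proved that:
\begin{itemize}
\item On a weakly branched triangulation, spin structures correspond to the
mod~$2$ solutions of an explicit equation $\partial\beta=\alpha$, up to
boundaries;
\item Two such encodings give the same structure precisely when they are
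related by certain explicit moves, one of which involves a whole circuit of
tetrahedra;
\item The circuit move can be traded for a move on one tetrahedron, if more
general objects are allowed at the intermediate stages.
\end{itemize}
Their proof works on the dual spine. It finds $\alpha$ by tabulating twelve
local motions of a frame and solving the relations between them, and then
checks the moves on pictures. The third statement is the hardest. It requires
a coherence theorem for a non-associative fusion of weights, a check of the
relators of a group of moves, and a lemma on labelings of graphs.

This note proves all three statements by starting from the spin structure
itself. We show that it determines a $2$-chain, with coefficients in a cyclic
group of order~$4$, for \emph{any} ordering of the vertices of each
tetrahedron. The local moves just record how this chain depends on the
orderings, so there is no coherence to prove, and the circuit move is a
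consequence of them. A single computation of winding numbers gives both
$\alpha$ and the moves that change the triangulation.

Several ingredients have precedents. The closest is the work of
Budney~\cite{Budney}, who uses double covers of symmetric groups to describe
spin structures on a given triangulation, in any dimension. The group $D$ below
is his group of motions of a face. Choosing a spin lift on each simplex and
reading off the moves is the method of Novak and Runkel~\cite{NR} for surfaces.
Flattened tetrahedra are familiar from Lackenby's taut
triangulations~\cite{Lackenby}. The computation of Stiefel--Whitney classes
from projections and from vertex orderings goes back to
Banchoff~\cite{Banchoff} and to Goldstein and Turner~\cite{GT}. From~\cite{BP}
we take the statements, and the plan of changing first the orderings, then the
pre-branching one circuit at a time, and last the triangulation. No result
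of~\cite{BP} is used. We rely only on standard facts about spin
structures~\cite{Kirby} and, as~\cite{BP} does, on the connectivity of
undecorated triangulations (Theorem~\ref{MP:thm}).

\section{The encoding and the moves}\label{statements:sec}

Let $M$ be a compact, connected, oriented $3$-manifold with no sphere in its
boundary. A \emph{triangulation} $\T$ of $M$ consists of finitely many oriented
tetrahedra whose faces are paired by orientation-reversing affine maps. The
quotient, with small open neighbourhoods of the vertices removed, is identified
with $M$ minus some open balls, possibly none. The vertices corresponding to
these balls are \emph{internal}. Triangulations are taken up to isotopy, and
$\Gamma$ denotes the $4$-valent graph dual to $\T$. We set
$$G=\tfrac12\Z\,/\,2\Z,\qquad \Z_2=\{0,1\}\subset G.$$

\subsection{Arbitrary and weak branchings}\label{branchings:sub}

A \emph{branching} of a simplex is an ordering of its vertices. It orients all
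edges and faces. The \emph{index} $\eps=\pm1$ of a branched tetrahedron
$\Delta=(v_0,v_1,v_2,v_3)$ is $+1$ when the ordering gives the orientation
of~$M$. If $F_i$ is the face opposite $v_i$, then
\begin{equation}\label{boundary:eq}
\partial\Delta=\eps\,(F_0-F_1+F_2-F_3).
\end{equation}
A face is \emph{outgoing} if its sign here is positive, and \emph{incoming}
otherwise. We regard $v_0v_1v_2v_3$ as a quadrilateral, with four \emph{sides}
and two \emph{diagonals} $v_0v_2$ and $v_1v_3$. The two faces at a diagonal are
both outgoing or both incoming. At a side there is one of each kind.

An \emph{arbitrary branching} $b$ of $\T$ is a branching of each tetrahedron.
It is \emph{weak} if each outgoing face is paired with an incoming one, or
equivalently if the pairings respect the cyclic orders of the vertices of the
faces. In this case $b$ gives $\Gamma$ an orientation $\omega$ with two
outgoing edges at each vertex. Such an orientation is called a
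\emph{pre-branching}.

The choice of two outgoing faces in a tetrahedron determines the diagonals,
hence the quadrilateral, and reversing the quadrilateral exchanges outgoing and
incoming faces. So this choice amounts to a cyclic order of the four vertices.
Thus every pre-branching comes from a weak branching, unique up to cyclic
permutations in the tetrahedra. An Euler tour of $\Gamma$ gives a
pre-branching, so every $\T$ has weak branchings.

\subsection{Spin structures as $2$-chains}

Let $b$ be weak. If an outgoing face $(w_0,w_1,w_2)$ is paired with
$(w'_0,w'_1,w'_2)$, then $w_j=w'_{j+t}$ for some $t\in\{0,+1,-1\}$, with
subscripts modulo~$3$. We call $t$ the \emph{type} of the face. An edge of the
face is \emph{matched} if both branchings orient it in the same way. All three
edges are matched if $t=0$, and exactly one otherwise.

Orient an edge $e$ of $\T$, go once around it, and form two sums in $G$:
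\begin{itemize}
\item $\alpha'(e)$ has a term for each passage through a tetrahedron in which
$e$ appears as a diagonal. The term is $+\frac12$ if $b$ orients this diagonal
like $e$, and $-\frac12$ otherwise;
\item $\alpha''(e)$ has a term for each passage through a face. If the type is
$t$, the term is $-t$ if $e$ is matched there, and $-t/2$ otherwise.
\end{itemize}
Set $\alpha(e)=1+\alpha'(e)+\alpha''(e)$ and $\alpha=\sum_e\alpha(e)\,e$.

\begin{thm}\label{encoding:thm}
Both $\alpha'(e)$ and $\alpha''(e)$ lie in $\Z_2$, and
$\alpha\in C_1(\T;\Z_2)$ is a boundary. There is a canonical bijection
$$\{\beta\in C_2(\T;\Z_2):\ \partial\beta=\alpha\}\,/\,\partial C_3(\T;\Z_2)
\ \longrightarrow\ \{\text{spin structures on }M\}.$$
\end{thm}

We call such a triple $(\T,b,\beta)$ an \emph{encoding} of the corresponding
spin structure. In the moves below all $2$-chains, including those with
coefficients in $G$, are taken modulo $\partial C_3(\T;\Z_2)$.

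\subsection{Moves between encodings}

We consider the following moves and their inverses.
\begin{itemize}
\item \emph{Shift.} In one tetrahedron, add $F_0$ to $\beta$ and replace
$(v_0,v_1,v_2,v_3)$ by $(v_1,v_2,v_3,v_0)$.

\item \emph{Circuit move.} Let $\gamma$ be a simple oriented circuit of
$\Gamma$ which, in each tetrahedron it visits, uses the two faces containing
$v_2v_3$. Exchange $v_2$ and $v_3$ in these tetrahedra, and add to $\beta$ the
faces crossed by $\gamma$ between tetrahedra of different indices.

\item \emph{$2$-$3$ move.} Let two distinct tetrahedra form a bipyramid along a
face on which $\beta$ vanishes. Suppose their branchings come from an ordering
$u_0,\dots,u_4$ of the five vertices in which the apices are $u_0,u_2$ or
$u_1,u_2$. Replace them by three tetrahedra around the edge joining the apices,
branched by the same ordering. In the first case keep $\beta$. In the second
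add $u_0u_1u_2+u_0u_1u_3$ to it.

\item \emph{Bubble move.} Give a face $F$ a branching that induces its cyclic
order, and insert a new vertex $v_k$ to get an ordering $(v_0,v_1,v_2,v_3)$.
Cut $\T$ along $F$, leaving the coefficient of $F$ on one of its two copies.
Fill the cut with two tetrahedra ordered in this way and glued to each other
along the three faces at $v_k$. Add $v_{k-1}v_kv_{k+1}$ to $\beta$, with
subscripts modulo~$4$.
\end{itemize}

\begin{thm}\label{moves:thm}
Two encodings give the same spin structure if and only if they are related:
\begin{enumerate}
\item[(i)] by shifts, when they have the same $\T$ and the same $\omega$;
\item[(ii)] by shifts and circuit moves, when they have the same $\T$;
\item[(iii)] by shifts and circuit, $2$-$3$ and bubble moves, in general.
\end{enumerate}
In (iii) no bubble move is needed if the triangulations have equally many
internal vertices and at least two tetrahedra each.
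\end{thm}

Hence encodings, up to isomorphism and moves, correspond bijectively to spin
manifolds $(M,s)$ up to isomorphism. The shift also makes sense for an
arbitrary branching $b$ and a chain $\beta\in C_2(\T;G)$, and so does one more
move:
\begin{itemize}
\item \emph{Swap.} In one tetrahedron, add $\frac12(F_0-F_1)$ to $\beta$ and
replace $(v_0,v_1,v_2,v_3)$ by $(v_0,v_1,v_3,v_2)$.
\end{itemize}

\begin{thm}\label{local:thm}
Two encodings on the same triangulation give the same spin structure if and
only if they are related by shifts and swaps.
\end{thm}

\begin{rem}
In the numbering of the arXiv version of~\cite{BP}, these three theorems are
Proposition~1.1, Propositions~1.3--1.5 with Remark~1.6, and Theorem~4.13. The
shift and its inverse, for the two values of the index, are the moves
$I,I\!I,\overline I,\overline{I\!I}$, and the swap gives $M,\overline M$. The
moves are specified there by figures. Our formulas were derived from the
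accompanying text and captions rather than from the drawings. This leaves three
conventions open: the overall sign in the swap, which apex comes first in the
second $2$-$3$ move, and the value of $k$ in the bubble move. The proofs below
hold for every choice.
\end{rem}

\section{Spin structures from plane drawings}\label{drawings:sec}

Let $X$ be the complement of the edges and vertices of $\T$. We make it a
smooth manifold by laying the two tetrahedra at each face side by side in
affine space. The ways of doing so form a convex set, so the choice is
immaterial.

A \emph{frame} at $x$ is an orientation-preserving linear isomorphism
$T_xX\to\C\times\R$. We usually specify only its first component, a surjection
$f\colon T_xX\to\C$, because the second then ranges over an open half-space.
A \emph{spin structure} is a double cover of the bundle of frames that is
non-trivial on each fibre, taken up to isomorphism. The action of
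$\mathrm{SO}(3)$ on $\C\times\R$, hence on frames, lifts to an action of
$\mathrm{Spin}(3)$ on the cover, and $-1$ exchanges the sheets. A loop of
frames has \emph{monodromy} $0\in\Z_2$ if it lifts to a loop, and $1$
otherwise.

\subsection{Adapted frames and their lifts}

Let $(v_0,v_1,\dots)$ be a branched triangle or tetrahedron. A frame at one of
its points is \emph{adapted} to it if the vectors $f(v_j-v_{j-1})$ are non-zero
and have strictly increasing arguments in $(-\frac\pi2,\frac\pi2)$. This means
that $f$ draws the vertices from left to right on a strictly convex graph. So
all edges point to the right, a tetrahedron is drawn as the convex
quadrilateral $v_0v_1v_2v_3$, and a frame adapted to a tetrahedron is adapted
to its faces.

The condition is convex in the moduli and arguments of the vectors, so the
adapted frames form a contractible space. A spin structure therefore has two
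sheets over it, which we call the \emph{lifts} $\pm\lambda$ of the branched
simplex. A lift of a tetrahedron induces lifts of its faces.

Let $E\subset\C$ be the equilateral triangle with vertices
$$p_0=e^{5\pi i/6},\qquad p_1=-i,\qquad p_2=e^{\pi i/6}.$$
Suppose two branchings of a face satisfy $w_j=w'_{j+t}$ with
$t\in\{0,\pm1\}$, and let $f$ draw $(w_0,w_1,w_2)$ as $(p_0,p_1,p_2)$. The
\emph{standard path}
$$e^{-it\vartheta}f,\qquad 0\leqslant\vartheta\leqslant\tfrac{4\pi}3,$$
goes from a frame adapted to the first branching to one adapted to the second.

A face has six branchings, hence twelve lifts in all. The next lemma compares
any two of them.

\begin{lemma}\label{difference:lem}
To two lifts $\lambda,\lambda'$ of a face one can assign
$\langle\lambda,\lambda'\rangle\in G$, invariantly under isomorphisms, so that:
\begin{enumerate}
\item[(a)] $\langle\lambda,\lambda'\rangle+\langle\lambda',\lambda''\rangle
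=\langle\lambda,\lambda''\rangle$ and $\langle\lambda,-\lambda\rangle=1$;
\item[(b)] $\langle\lambda,\lambda'\rangle\in\Z_2$ if and only if the two
branchings have the same cyclic order;
\item[(c)] $\langle\lambda,\lambda'\rangle=0$ if the standard path carries
$\lambda$ to $\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subset\mathrm{Spin}(3)$ be the preimage of the group of six rotations of
$\C\times\R$ that preserve $E$. Let $\rho\in D$ be reached by rotating $\C$
through $\frac{4\pi}3$, and let $\tau\in D$ cover a half-turn. Then $\rho^3=1$,
$\tau^2=-1$ and $\tau\rho\tau^{-1}=\rho^{-1}$. So
$D=\langle\rho\rangle\rtimes\langle\tau\rangle$, and $\chi(\rho^k\tau^m)=m/2$
defines a homomorphism $\chi\colon D\to G$.

The frames that carry the face onto $E\times\{0\}$, up to translation, form six
connected components, one adapted to each branching. Over them lie twelve
components, one in each lift, which $D$ permutes simply transitively. Thus $D$
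acts simply transitively on the lifts, and we set
$\langle\lambda,g\lambda\rangle=\chi(g)$. Properties (a) and (b) are immediate,
and (c) holds because the standard path carries $\lambda$ to
$\rho^{-t}\lambda$.
\end{proof}

Replacing $\tau$ by $-\tau$ changes the sign of $\chi$, which does not affect
the values in $\Z_2$. We will fix this sign in Proposition~\ref{local:prop}.

\subsection{The chain of a spin structure}\label{chain:sub}

Take a spin structure $s$ on $X$, an arbitrary branching $b$, and a lift of
each tetrahedron. A face of $\T$ receives lifts $\lambda$ and $\mu$ from its
two sides. Orient it as part of the boundary of the tetrahedron on the side of
$\lambda$, and give it the coefficient $\langle\lambda,\mu\rangle$. Exchanging
the sides reverses both the orientation and the sign, so this defines a chain
$$\beta(s,b)\in C_2(\T;G).$$

Suppose the lift $\lambda$ of a tetrahedron $\Delta$ is replaced by a lift
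$\lambda'$, possibly of another branching. Call
$a_i=\langle\lambda',\lambda\rangle$, computed on $F_i$, the \emph{jump}
on~$F_i$. By additivity and~\eqref{boundary:eq}, the chain changes by
\begin{equation}\label{jump:eq}
\eps\,(a_0F_0-a_1F_1+a_2F_2-a_3F_3).
\end{equation}
For $\lambda'=-\lambda$ this is $\partial\Delta$. Hence, modulo
$\partial C_3(\T;\Z_2)$, the chain $\beta(s,b)$ depends only on $s$ and $b$.

Now let $b$ be weak, so that the coefficients lie in $\Z_2$. Over one
tetrahedron, a spin structure with a chosen lift is unique up to a unique
isomorphism. Across each face there are two ways to glue these structures, and
they give the two values of the coefficient. Therefore
\begin{equation}\label{bijection:eq}
\{\text{spin structures on }X\}\longrightarrow
C_2(\T;\Z_2)/\partial C_3(\T;\Z_2),\qquad s\mapsto\beta(s,b),
\end{equation}
is a bijection. It remains to see which structures extend to $M$.

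\subsection{The obstruction as two winding numbers}\label{winding:sub}

Take a small meridian of an oriented edge $e$. At each of its points let $z$ be
the vector of $e$, let $r$ be the position vector from the midpoint of $e$, and
let $\dot r$ be the velocity. We direct the meridian so that $(z,r,\dot r)$ is
a positive basis, and call it the \emph{cylindrical basis}. It makes one full
turn relative to a basis that extends over the meridian disc. Now $M$ is
obtained from the handlebody with interior $X$ by attaching $2$-handles along
the meridians, and then $3$-handles. So \emph{the spin structures on $M$ are
those on $X$ for which every cylindrical basis has monodromy~$1$}.

For a frame with $f(z)\ne0$, the linear form $h=\operatorname{Im}(f/f(z))$ is
non-zero and vanishes on $z$. We get two non-zero complex numbers
$$\xi=f(z),\qquad \eta=h(r)+i\,h(\dot r).$$
For a path in $\C^*$ with ends off the imaginary axis, let $\turn$ denote half
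its algebraic number of crossings with that axis, counterclockwise crossings
being positive. For a loop this is the winding number.

\begin{lemma}\label{winding:lem}
A loop of frames with $f(z)\neq0$, written in the cylindrical basis, has class
$\turn\xi+\turn\eta$ in $\pi_1(\GL^+_3(\R))=\Z_2$.
\end{lemma}

\begin{proof}
Write $f=\xi\cdot(k+ih)$. The real form $k$ is subject only to $k(z)=1$, so
$(\xi,\eta)$ is a homotopy equivalence from the space of these frames to
$\C^*\times\C^*$. A full rotation of the target $\C$ turns $\xi$ once and fixes
$\eta$. A full rotation of the source about $z$ turns $\eta$ once and fixes
$\xi$. Both rotations are non-trivial in $\pi_1(\GL^+_3(\R))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{encoding:thm}]
Let $s$ be a spin structure on $X$ and let $\beta=\beta(s,b)$. We build a loop
of frames along the meridian of $e$. In each tetrahedron we use a constant
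adapted frame. At each face we pause and follow the standard path, backwards if
the meridian runs against $\omega$, joining its ends to the two constant frames
through frames adapted to the face. By Lemma~\ref{difference:lem}, the
monodromy of this loop is the sum of the coefficients of the faces crossed,
namely $(\partial\beta)(e)$. By Lemma~\ref{winding:lem}, $s$ extends across $e$
if and only if
\begin{equation}\label{extends:eq}
(\partial\beta)(e)=1+\turn\xi+\turn\eta\pmod 2.
\end{equation}

The number $\eta$ is imaginary exactly when $f$ collapses the plane of $z$ and
$r$ to a line. This never happens at a face. In a tetrahedron it happens once
if the two vertices off $e$ are drawn on opposite sides of $e$, that is, if $e$
is a diagonal, and never otherwise. At that moment the derivative of
$\operatorname{Re}\eta$ is $\operatorname{Im}\eta$, so the crossing is
clockwise. Thus
\begin{equation}\label{eta:eq}
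\turn\eta=-\tfrac12\,(\text{number of diagonals met}).
\end{equation}
If $m$ of these diagonals are oriented against $e$, we get
$\alpha'(e)=-\turn\eta-m$.

The number $\xi$ can be imaginary only on a standard path. There the edges
$w_0w_1$, $w_1w_2$, $w_0w_2$ start with arguments $-\frac\pi3,\frac\pi3,0$ and
rotate through $-\frac{4\pi}3t$. The matched edge is $w_0w_1$ for $t=1$ and
$w_1w_2$ for $t=-1$. So $\turn$ equals $-t$ for a matched edge and $-t/2$ for
an unmatched one. These are the terms of $\alpha''(e)$, except that they change
sign when the path is followed backwards. If the meridian runs against $\omega$
at $n$ of the passages where $e$ is unmatched, we get
$\alpha''(e)=\turn\xi+n$ in $G$. In particular $\alpha'(e)$ and $\alpha''(e)$
lie in $\Z_2$.

Finally, $m+n$ is even. At each entrance to a tetrahedron and at each exit,
consider the assertion ``$b$ orients the edge against $e$, and the meridian
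runs against $\omega$''. Inside a tetrahedron only the second clause can
change, and it does so exactly at a diagonal. Across a face only the first can
change, and it does so exactly when $e$ is unmatched. So the truth value
changes $m+n$ times along a closed loop.

Hence~\eqref{extends:eq} reads $(\partial\beta)(e)=\alpha(e)$,
and~\eqref{bijection:eq} restricts to the required bijection. Every oriented
$3$-manifold has a spin structure~\cite{Kirby}, so $\alpha$ is a boundary.
\end{proof}

\begin{rem}
This bijection is the one in~\cite{BP}. Up to homotopy, the fields $\nu,\mu_0$
used there are the vectors that an adapted frame sends to $1,i\in\C$. Across a
face of type $\pm1$ they are continued by keeping $\nu$ along the matched edge
and then adding a full twist, which gives the standard path.
\end{rem}

\section{Invariance and completeness of the moves}\label{moves:sec}

Fix a spin structure $s$ on $M$. For an arbitrary branching $b$, say that
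$(b,\beta)$ \emph{represents} $s$ if $\beta=\beta(s,b)$ modulo
$\partial C_3(\T;\Z_2)$. For weak $b$ this means that $(\T,b,\beta)$
encodes~$s$. Each $b$ belongs to exactly one pair representing $s$. So once a
move is known to preserve such pairs, it suffices to follow its effect on $b$.

\subsection{The shift and the swap}

\begin{prop}\label{local:prop}
If $(b,\beta)$ represents $s$, so does its image under a shift, a swap, or
their inverses.
\end{prop}

\begin{proof}
We must show that $\beta(s,b)$ changes by the chain prescribed in the move.
Draw $v_0,\dots,v_3$ from left to right on the lower half of a circle. Moving
these points gives a path of constant frames on the tetrahedron, along which we
carry its lift.

For the shift, slide $v_0$ over the top of the circle until it lies on the
lower half to the right of $v_3$. The drawing of $F_0$ does not move, so
$a_0=0$. Each other face stays non-degenerate, and its edge opposite $v_0$,
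which is the matched one, stays fixed. On the standard path that edge makes a
full turn. The two paths thus differ by a generator of $\pi_1(\GL_2^+(\R))$,
which is non-trivial in $\pi_1(\GL_3^+(\R))$. So the jumps are $(0,1,1,1)$.
Negating the new lift makes them $(1,0,0,0)$, and~\eqref{jump:eq} gives $F_0$.

For the swap, first let $\eps=+1$, and slide $v_2$ and $v_3$ past each other.
The frame stays adapted to $(v_0,v_1,v_2)$ and to $(v_0,v_1,v_3)$, so the jumps
are $(a_0,a_1,0,0)$. Here $a_0,a_1\in\{\pm\frac12\}$ by
Lemma~\ref{difference:lem}(b). They are universal constants, since all branched
tetrahedra of index $+1$ are isomorphic. To compare them, follow the swap by a
shift:
$$(v_0,v_1,v_2,v_3)\longmapsto(v_1,v_3,v_2,v_0).$$
This operation preserves the index and has jumps $(a_0+1,a_1,0,0)$. Performed
three times, it restores the branching. The vertex $v_2$ keeps its place, so
the total jump on the face opposite $v_2$ is $0$, and the lift is restored too.
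The vertex $v_0$ occupies each of the other three places once, so the total
jump on the face opposite $v_0$ is $a_0+1+a_1$. This must vanish, whence
$a_0=a_1$. We choose the sign of $\tau$ so that $a_0=a_1=\frac12$.

A swap with $\eps=-1$ undoes one with $\eps=+1$, so its jumps are
$(-\frac12,-\frac12,0,0)$. In both cases~\eqref{jump:eq} gives
$\frac12(F_0-F_1)$.
\end{proof}

\subsection{Reversing circuits}

\begin{proof}[Proof of Theorem~\ref{moves:thm}(i) and (ii)]
Weak branchings with the same $\omega$ differ by cyclic permutations in the
tetrahedra, so (i) follows from Proposition~\ref{local:prop}.

By~\eqref{boundary:eq}, a swap adds $\eps/2$ to each of the two faces
containing $v_2v_3$, oriented as parts of $\partial\Delta$. It reverses the
cyclic orders of these faces and keeps those of the other two. So swapping in
all the tetrahedra along a circuit $\gamma$ as in the circuit move gives a weak
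branching, with $\gamma$ reversed. A face crossed by $\gamma$ between
tetrahedra of indices $\eps,\eps'$ gains $(\eps-\eps')/2$. This is exactly the
circuit move, which therefore preserves $s$.

Conversely, take two encodings of $s$ with pre-branchings
$\omega\neq\omega'$. Among the edges where these differ, $\omega$ has as many
entering each vertex as leaving it. So these edges contain a simple
$\omega$-oriented circuit. In each tetrahedron it visits, the circuit uses an
incoming and an outgoing face. These meet along a side, which shifts turn into
$v_2v_3$. A circuit move now reduces the number of edges where $\omega$ and
$\omega'$ differ, and we conclude by induction and~(i).
\end{proof}

\subsection{Changing the triangulation}

\begin{prop}\label{ball:prop}
The $2$-$3$ and bubble moves, and their inverses, take encodings of $s$ to
encodings of $s$.
\end{prop}

\begin{proof}
Let $B$ be the ball being retriangulated, before any identification on its
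boundary. For the $2$-$3$ move we realize $B$ as a convex bipyramid. For the
bubble move we realize it as a thin lens, swept out by copies of $F$ hinged
along $\partial F$. In both cases the edges of $\partial B$ can be given the
same cylindrical bases before and after the move.

Choose lifts that give the chain $\beta$. Each face of $\partial B$ then has an
\emph{old lift}. In the bipyramid it is induced by the old tetrahedron inside
$B$. In the lens it comes from a single lift of $F$, chosen so that the
coefficient of $F$ falls on the prescribed side. Now choose lifts of the new
tetrahedra, and define a mod~$2$ chain $c$ on the new triangulation of $B$. On
an inner face $c$ is the usual coefficient, and on a boundary face it is
$\langle\text{old lift},\text{new lift}\rangle$. By additivity, $s$ is encoded
after the move by $\beta+c$.

Let $d(e)$ and $d'(e)$ count the old and the new tetrahedra of $B$ having $e$
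as a diagonal, with $d=0$ for the lens. We claim that
\begin{equation}\label{ball:eq}
(\partial c)(e)=
\begin{cases}
1+d'(e)/2&\text{if $e$ is an inner edge of $B$,}\\
(d'(e)-d(e))/2&\text{if $e\subset\partial B$.}
\end{cases}
\end{equation}
All inner faces have type $0$, so on the paths of frames of
Section~\ref{winding:sub} the number $\xi$ is never imaginary within $B$. The
first case thus follows from~\eqref{extends:eq} and~\eqref{eta:eq}. In the
second case, the old and the new triangulation give two such paths over the arc
of meridian in $B$, and we give them the same ends. (For the lens, the old path
consists of frames adapted to the copies of $F$.) The old path joins the two
old lifts, so the loop formed by the two paths has monodromy
$(\partial c)(e)$. Since this loop lies over an arc, its monodromy is its class
in $\pi_1(\GL_3^+(\R))$. Lemma~\ref{winding:lem} and~\eqref{eta:eq} give the
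claim.

As $H_2(B;\Z_2)=0$, equation~\eqref{ball:eq} determines $c$ up to boundaries of
new tetrahedra. It remains to check that the chains in the moves satisfy it.
For the $2$-$3$ moves, writing $j$ for $u_j$, we have:
\begin{center}
\begin{tabular}{c|c|c|c}
new edge&old diagonals&new diagonals&$\partial c$\\ \hline
$02$&$03,14,13,24$&$02,13,02,14,03,24$&$0$\\
$12$&$03,14,03,24$&$02,13,02,14,13,24$&$02+12+03+13$
\end{tabular}
\end{center}
The last entry is $\partial(012+013)$, as required. For the bubble move,
$d'=2$ on $v_{k-1}v_{k+1}$ and on $v_kv_{k+2}$, and $d'=0$ elsewhere. The inner
edges are those at $v_k$, so $\partial c=\partial(v_{k-1}v_kv_{k+1})$.

The argument used $s$ only away from the old edges. So
$\partial\beta=\alpha$ holds after the move if and only if it holds before,
which settles the inverse moves as well.
\end{proof}

We now use the theorem of Matveev~\cite{Matveev} and
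Piergallini~\cite{Piergallini}, in the form proved by Amendola~\cite{Amendola};
see also~\cite[Theorem~1.4]{RST}.

\begin{thm}\label{MP:thm}
Two triangulations of $M$ with equally many internal vertices and at least two
tetrahedra each are related, up to isotopy, by undecorated $2$-$3$ moves and
their inverses.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{moves:thm}(iii)]
All the moves preserve $s$. Conversely, take two encodings of $s$. After bubble
moves, if necessary, Theorem~\ref{MP:thm} applies to their triangulations.
By~(ii), it is enough to realize each undecorated $2$-$3$ move on \emph{some}
encoding of $s$.

Start from any encoding, and let $p,q$ be the apices. The two tetrahedra induce
the same cyclic order on their common face. In the cyclic order of its own
tetrahedron, each apex falls in one of the three gaps between the vertices of
that face. If the two gaps are different, they are consecutive. Then, up to
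exchanging $p$ and $q$, shifts bring the branchings to the form
$$(p,w_0,w_1,w_2),\qquad(w_0,q,w_1,w_2).$$
If the gaps coincide, shifts bring them to the form
$$(w_0,p,w_1,w_2),\qquad(w_0,q,w_1,w_2).$$
Adding the boundary of one of the two tetrahedra if needed, we make $\beta$
vanish on the common face. These are the two cases of the $2$-$3$ move.
\end{proof}

\section{Local moves and the fusion of weights}\label{local:sec}

\begin{proof}[Proof of Theorem~\ref{local:thm}]
Let $(b_0,\beta_0)$ and $(b_1,\beta_1)$ encode $s_0$ and $s_1$. A $4$-cycle and
a transposition of two of its consecutive entries generate the symmetric group,
so some sequence of shifts and swaps takes $b_0$ to $b_1$. By
Proposition~\ref{local:prop}, every such sequence takes $\beta_0$ to
$\beta(s_0,b_1)$. Since~\eqref{bijection:eq} is injective, this equals
$\beta_1=\beta(s_1,b_1)$ if and only if $s_0=s_1$.
\end{proof}

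We close by translating this into the language of~\cite[Section~4]{BP}. There a
move does not add a chain to $\beta$ at once. It inserts short segments in the
edges of $\Gamma$, each with an internal orientation and a weight in $G$. For a
swap, the segments dual to $F_0$ and $F_1$ have opposite weights $\pm\frac12$
and point in the new transverse directions of these faces. Adjacent segments
are later \emph{fused}. Their weights are added if the internal orientations
agree and subtracted otherwise, the sign being irrelevant for a weight in
$\Z_2$.

Fusion thus preserves the signed sum of the weights along an edge of $\Gamma$,
and this sum is our coefficient of the dual face. So every order of fusion
yields the same chain. Associativity fails in~\cite{BP} only because a weight
$a$ with one orientation and the weight $-a$ with the other are kept as
distinct symbols.

One case of fusion is left undefined there, and it does not arise. Mark each
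segment of weight $\pm\frac12$ at the end where its internal orientation agrees
with the transverse direction given by the branching. The undefined case is
that of two marked ends meeting. But each such segment is created with its mark
towards the tetrahedron that produced it, so along an edge of $\Gamma$ no two
marks face each other. Fusion preserves this, since it either absorbs a segment
of integer weight or removes two marks. Hence Theorem~\ref{local:thm} also
gives the statement in terms of weighted fusion.

\end{document}
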